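# Real eigenvalues of almost symmetric Gaussian matrices: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byun, Kang, Lee and Lee determined the mean (to all orders in $1/N$) and the variance of the number of real eigenvalues of an almost symmetric Gaussian matrix of even size, and the limiting density of these eigenvalues. We prove all three results directly from the matrix model, without skew-orthogonal polynomials, hypergeometric functions or Plancherel–Rotach asymptotics. The mean follows from Taylor's theorem, the variance from the Gaussian Poincaré inequality, and the density from the arcsine law. The proof also covers odd sizes and shows that the $1/N$ expansion converges.

## 1. The theorem

Let $S$ and $A$ be independent real $N\times N$ matrices, symmetric and antisymmetric respectively. Their entries on and above the diagonal are independent centred Gaussians, with variance $1$ off the diagonal and variance $2$ on the diagonal of $S$. For $\tau\in[-1,1]$ put
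$$X_N=\sqrt{\tfrac{1+\tau}2}\,S+\sqrt{\tfrac{1-\tau}2}\,A,\qquad\text{so that}\qquad \mathbb E\,X_{ij}X_{kl}=\delta_{ik}\delta_{jl}+\tau\,\delta_{il}\delta_{jk}.$$

Let $\mathcal N$ be the number of real eigenvalues of $X_N$, with mean $E_{N,\tau}$ and variance $V_{N,\tau}$. Let $R_N$ be the intensity of the real eigenvalues, so that $\mathbb E\sum_{\lambda\text{ real}}g(\lambda)=\int gR_N$. The normalised density of real eigenvalues of $X_N/\sqrt N$ is
$$\rho_N(x)=\sqrt N\,R_N(\sqrt N x)/E_{N,\tau}.$$

Write $I_0,I_1$ for the modified Bessel functions, and use the conventions $(-1)!!=1$ and $(-3)!!=-1$. Define
$$c(\alpha)=e^{-\alpha^2/2}\big[I_0(\tfrac{\alpha^2}2)+I_1(\tfrac{\alpha^2}2)\big],\qquad c_0(\alpha)=-\tfrac12e^{-\alpha^2/2}\big[I_0(\tfrac{\alpha^2}2)+\alpha^2I_1(\tfrac{\alpha^2}2)\big],$$
and, for $l\ge1$,
$$c_l(\alpha)=\sum_{k=0}^{l+1}\ \sum_{j\ge l+1-k}q_{j,l+1-k}\,\frac{(-1)^{j-l+k}}{(j-l+k)!}\,\frac{(2k-3)!!}{(2k)!!}\,\frac{(2j-1)!!}{j!}\Big(\frac{\alpha^2}2\Big)^{k+j},$$
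where
$$Q_j(t)=\Big(\frac{te^t}{e^t-1}\Big)^{j+2}\frac2{e^t+1}=\sum_{r\ge0}q_{j,r}t^r .$$

**Theorem.** *Fix $\alpha>0$ and let $\tau=1-\alpha^2/N$, where $N>\max(1,\alpha^2)$ may be even or odd.*

**(A)** *We have*
$$E_{N,\tau}=Nc(\alpha)+c_0(\alpha)+\frac12+\sum_{l\ge1}\frac{c_l(\alpha)}{N^l}.$$
*The power series in $1/N$ has radius of convergence at least $\alpha^{-2}$. In particular, stopping at $l=m-1$ leaves an error $O(N^{-m})$.*

**(B)** *As $N\to\infty$,*
$$\frac{V_{N,\tau}}{E_{N,\tau}}=2-2\,\frac{c(\sqrt2\,\alpha)}{c(\alpha)}+O(N^{-1}).$$

**(C)** *Uniformly on compact subsets of $(-2,2)$,*
$$\rho_N(x)\longrightarrow\frac{1}{2\alpha\sqrt\pi\,c(\alpha)}\operatorname{erf}\Big(\frac\alpha2\sqrt{4-x^2}\Big),$$
*and the limit is a probability density on $[-2,2]$.*

By Chebyshev's inequality, (A) and (B) give $\mathcal N/N\to c(\alpha)$ in probability.

### Previous results

For even $N$, these are the three main theorems of Byun, Kang, Lee and Lee [1, Theorems 2.1, 2.3 and 2.8 of the May 2021 version]. There (A) is an asymptotic expansion and (B) has no rate. Their proofs start from the finite-$N$ formulas that Forrester and Nagao [2] obtained from the joint eigenvalue density, Pfaffians and skew-orthogonal polynomials. The limit in (C) was first found by Efetov [3], using supersymmetry.

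Byun, Molag and Simm [4] reproved the leading terms of (A) and (B), and proved a central limit theorem, by analysing traces of powers of a matrix of Hermite integrals. Byun and Lee [5] found the next term in (C), which we do not pursue, using refined Plancherel–Rotach formulas. Both papers rely on [2] and assume that $N$ is even. The corresponding asymptotics for odd $N$ are described as expected in [6].

### What is new

The main contribution is the simpler proof. It compares with [1] as follows.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Finite-$N$ input | Pfaffian theory, quoted from [2] | Two short lemmas (§6) |
| (A) | Pochhammer contours; transformations and asymptotics of ${}_2F_1$ | An elementary integral that is analytic in $1/N$ (§3) |
| (B) | Double sums of squared ${}_2F_1$'s; double residues; a combinatorial identity | Total variance and the Poincaré inequality reduce it to (A) (§4) |
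| (C) | Hypergeometric analysis at $x=0$; Plancherel–Rotach formulas; oscillatory integrals | Moments of the arcsine law and an energy bound (§5) |

We also obtain the odd case, the convergence in (A) and the rate in (B). I have not seen the integral (3.3) or the identity in law of Proposition 2 in the literature.

No result of [1], [2], [4] or [5] is used. The only random matrix fact that we quote is the classical density (2.5). Borrowed ideas are credited where they occur.

## 2. Two exact identities

Unless stated otherwise, $N\ge2$ and $|\tau|<1$. Write $N=2d+\epsilon$ with $\epsilon\in\{0,1\}$, and set
$$b=1+\tau,\qquad s=\frac{1-\tau}{1+\tau},\qquad w(x)=e^{-x^2/(2b)},\qquad f(y)=e^{-sy^2/2}.$$

Let $C_k=e^{-\frac\tau2\partial_x^2}x^k$ be the monic Hermite polynomials with parameter $\tau$. Equivalently, $\sum_kC_k(x)z^k/k!=e^{xz-\tau z^2/2}$. Put
$$\phi_k=\frac{w\,C_k}{(2\pi)^{1/4}\sqrt{k!}},\qquad \Phi_k(x)=\frac12\int_{\mathbb R}\operatorname{sgn}(x-y)\,\phi_k(y)\,dy .$$
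The relations $xC_k=C_{k+1}+\tau kC_{k-1}$ and $C_k'=kC_{k-1}$ give
$$x\phi_k=\sqrt{k+1}\,\phi_{k+1}+\tau\sqrt k\,\phi_{k-1},\tag{2.1}$$
$$b\,\phi_k'=\sqrt k\,\phi_{k-1}-\sqrt{k+1}\,\phi_{k+1},\tag{2.2}$$
$$b\,\phi_k=\sqrt k\,\Phi_{k-1}-\sqrt{k+1}\,\Phi_{k+1}.\tag{2.3}$$
Here (2.3) is (2.2) integrated against $\frac12\operatorname{sgn}(x-y)$.

**Proposition 1.** *Let $\gamma_N=0$ for even $N$ and $\gamma_N=1/\int\phi_{N-1}$ for odd $N$. Then*
$$R_N=\sum_{k=0}^{N-2}\phi_k^2+\frac{\sqrt{N-1}}b\,\phi_{N-1}\Phi_{N-2}+\gamma_N\phi_{N-1}.\tag{2.4}$$

For even $N$, this is the Forrester–Nagao formula [2].

The Hermitian matrix $iA$ has eigenvalues $\pm y_1,\dots,\pm y_d$, together with $0$ if $N$ is odd. By Weyl's integration formula (see [7, Chapter 13]), the unordered numbers $y_j>0$ have joint density proportional to
$$\prod_{j<k}(y_j^2-y_k^2)^2\prod_jy_j^{2\epsilon}e^{-y_j^2/2}.\tag{2.5}$$

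**Proposition 2.** *Given $y_1,\dots,y_d$, let $\xi_1,\dots,\xi_d$ be independent Bernoulli variables with means $f(y_1),\dots,f(y_d)$. Then $\mathcal N$ has the same law as $\epsilon+2\sum_j\xi_j$.*

We first deduce the theorem. Both propositions are proved in §6, independently of §§3–5.

## 3. The mean

Write $\langle\cdot\rangle$ for the average over $\theta\in[0,2\pi]$, and put $v=1-(1-\tau)\sin^2\theta$.

### An exact formula

Let $g_k=\int\phi_k^2$ and $\beta_k=\frac{\sqrt k}b\int\phi_k\Phi_{k-1}$, with $\beta_0=0$. Multiply (2.3) by $\phi_k$ and integrate. Since $\int\phi_j\Phi_k=-\int\phi_k\Phi_j$, we get $g_k=\beta_k+\beta_{k+1}$. Hence $\beta_{N-1}=g_{N-2}-g_{N-3}+\cdots$, and integrating (2.4) gives
$$E_{N,\tau}=\epsilon+2(g_{N-2}+g_{N-4}+\dots+g_\epsilon).\tag{3.1}$$

Apply Parseval's identity to $e^{xz-\tau z^2/2}$ on the circle $z=re^{i\theta}$, and integrate in $x$. All terms are nonnegative, so
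$$\sum_kg_k\frac{r^{2k}}{k!}=\Big\langle\int e^{-x^2/b+2xr\cos\theta-\tau r^2\cos2\theta}\frac{dx}{\sqrt{2\pi}}\Big\rangle=\sqrt{b/2}\,\big\langle e^{r^2v}\big\rangle .$$
Therefore
$$g_k=\sqrt{b/2}\,\langle v^k\rangle\le1.\tag{3.2}$$

Now (3.1) is a geometric sum. For odd $N$, rewrite the term $\epsilon=1$ as $\sqrt{2b}\,\langle(1+v)^{-1}\rangle$; this is a standard integral, since $1+v=2\cos^2\theta+b\sin^2\theta$. For both parities we obtain
$$\boxed{\,E_{N,\tau}=\sqrt{2(1+\tau)}\,\Big\langle\frac{1-v^N}{1-v^2}\Big\rangle.}\tag{3.3}$$

### Proof of (A)

Put $h=1/N$ and $u=\alpha^2\sin^2\theta$, so that $v=1-hu$. Then (3.3) reads
$$\frac{E_{N,\tau}}N=F(\alpha^2,h):=\sqrt{1-\frac{\alpha^2h}2}\;\langle D(u,h)\rangle,\qquad D(u,h)=\frac{1-(1-hu)^{1/h}}{u\,(1-hu/2)}.\tag{3.4}$$
Since $(1-hu)^{1/h}=\exp(-u-hu^2/2-h^2u^3/3-\cdots)$, the function $D$ is holomorphic on $\{|hu|<1\}\subset\mathbb C^2$. So $F$ is jointly holomorphic on $\{|\alpha^2h|<1\}$, and its Taylor series in $h$ is the required convergent expansion. It remains to read off the coefficients.

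*The first two coefficients.* Put $a=\alpha^2/2$, so that $u=a(1-\cos2\theta)$. The standard integrals for the Bessel functions give
$$\langle e^{-u}\rangle=e^{-a}I_0(a),\qquad\langle e^{-u}\cos2\theta\rangle=e^{-a}I_1(a).$$
Integrating by parts with $\sin^{-2}\theta=-(\cot\theta)'$, we find
$$F(\alpha^2,0)=\Big\langle\frac{1-e^{-u}}u\Big\rangle=\langle2\cos^2\theta\;e^{-u}\rangle=c(\alpha).\tag{3.5}$$
Also $\partial_hD(u,0)=\frac12(1-e^{-u}+ue^{-u})$, so
$$\partial_hF(\alpha^2,0)=-\tfrac a2c(\alpha)+\tfrac12-\tfrac12e^{-a}I_0(a)+\tfrac a2e^{-a}\big[I_0(a)-I_1(a)\big]=\tfrac12+c_0(\alpha).$$

*The general coefficient.* For $h\neq0$, substitute $hu=1-e^{-t}$ in Cauchy's formula for the coefficient of $u^j$. This gives
$$[u^j]D=h^{j+1}\,[t^{j+1}]\big\{(1-e^{-t/h})\,Q_j(t)\big\}=\sum_{r=0}^j\frac{(-1)^{j-r}q_{j,r}}{(j+1-r)!}\,h^r.$$
Each $[h^r]D$ is an entire function of $u$, so its power series may be averaged term by term. Insert
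$$\langle u^j\rangle=\frac{(2j-1)!!}{j!}\,a^j,\qquad\sqrt{1-ah}=-\sum_{k\ge0}\frac{(2k-3)!!}{(2k)!!}\,(ah)^k$$
in (3.4), and collect the terms with $r+k=l+1$. The result is $[h^{l+1}]F=c_l(\alpha)$. ∎

## 4. The variance

In Proposition 2, the conditional mean of $\epsilon+2\sum\xi_j$ given $A$ is $\operatorname{Tr}f(iA)$. The conditional variance is $2\operatorname{Tr}(f-f^2)(iA)$.

Replacing $f$ by $f^2$ doubles $s$, which amounts to replacing $\tau$ by $\tau'=(3\tau-1)/(3-\tau)$. The law of total variance therefore gives
$$V_{N,\tau}=2(E_{N,\tau}-E_{N,\tau'})+\operatorname{Var}\operatorname{Tr}f(iA).$$

Let $B=f'(iA)$. The derivative of $\operatorname{Tr}f(iA)$ with respect to $A_{jk}$, $j<k$, is $i(B_{kj}-B_{jk})$. The Gaussian Poincaré inequality $\operatorname{Var}G\le\mathbb E|\nabla G|^2$ yields
$$\operatorname{Var}\operatorname{Tr}f(iA)\le2\,\mathbb E\operatorname{Tr}B^2\le2N\|f'\|_\infty^2=2Ns/e .$$

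For $\tau=1-\alpha^2/N>0$, this is at most $\alpha^2$. Moreover $N(1-\tau')=4\alpha^2/(3-\tau)=2\alpha^2+O(1/N)$. By (3.5) and the joint analyticity of $F$,
$$V_{N,\tau}=2N\big(c(\alpha)-c(\sqrt2\,\alpha)\big)+O(1).$$
Dividing by $E_{N,\tau}=Nc(\alpha)+O(1)$ proves (B). ∎

## 5. The density

Let $\tau=1-\alpha^2/N$ and $n=N-1$. Put $\pi_k=\sqrt k\,\phi_{k-1}\phi_k$. By (2.2) and (2.1),
$$b\,\phi_k\phi_k'=\pi_k-\pi_{k+1},\qquad x\phi_n^2=\pi_{n+1}+\tau\pi_n .$$
The first identity telescopes, so
$$\Big(\sum_{k<n}\phi_k^2+\frac{\phi_n^2}b\Big)'=-\frac2b\,\pi_n+\frac2{b^2}(\pi_n-\pi_{n+1})=-\frac2{b^2}\,x\phi_n^2 .$$
This is a variant of the Christoffel–Darboux identity of Lee and Riser [8], which is also used in [1]. The advantage of this variant is the square on the right. Integrating from $+\infty$ turns (2.4) into
$$R_N(x)=\frac2{b^2}\int_{|x|}^\infty t\,\phi_n(t)^2dt+\phi_n(x)\Big[\frac{\sqrt n\,\Phi_{n-1}(x)-\phi_n(x)}b+\gamma_N\Big].\tag{5.1}$$

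Let $\psi_k$ denote $\phi_k$ at $\tau=1$. These are the orthonormal Hermite functions, and rescaling gives
$$\phi_k(x)=\tau^{k/2}e^{sy^2/4}\,\psi_k(y),\qquad y=x/\sqrt\tau .\tag{5.2}$$

### The main term

We use the arcsine law, as Ledoux [9] does for the GUE. By (2.1) at $\tau=1$ and orthonormality, $\int y^m\psi_n^2$ is a sum over the closed $\pm1$ walks of length $m$ starting at $n$. Each walk contributes $n^{m/2}(1+o(1))$. There are $\binom m{m/2}$ such walks for even $m\le n$, and none for odd $m$. By the method of moments, if $Y$ has density $\psi_n^2$, the law $\nu_N$ of $Y\sqrt{\tau/N}$ converges weakly to $dt/(\pi\sqrt{4-t^2})$ on $[-2,2]$.

Let $d\mu_N(t)=\sqrt N\,\phi_n(\sqrt Nt)^2dt$. By (5.2),
$$\frac{d\mu_N}{d\nu_N}(t)=\tau^{n+1/2}e^{sNt^2/(2\tau)}\longrightarrow e^{-\alpha^2(1-t^2/4)}$$
locally uniformly. By (2.1) and (3.2), $\int t^2d\mu_N=\|x\phi_n\|_2^2/N\le4$, so $\int_M^\infty t\,d\mu_N\le4/M$ for every $M>0$.

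Evaluate the first term of (5.1) at $\sqrt Nx$, with $|x|\le2$, and divide by $\sqrt N$. By the preceding facts, the result is
$$\frac2{b^2}\int_{|x|}^\infty t\,d\mu_N\longrightarrow\frac12\int_{|x|}^2\frac{t\,e^{-\alpha^2(1-t^2/4)}}{\pi\sqrt{4-t^2}}\,dt=\frac1\pi\int_0^{\sqrt{1-x^2/4}}e^{-\alpha^2p^2}dp.\tag{5.3}$$
The limit equals $\frac1{2\alpha\sqrt\pi}\operatorname{erf}(\frac\alpha2\sqrt{4-x^2})$. The convergence is uniform, because the functions are monotone in $|x|$ and the limit is continuous.

### The remainder

Fix $\delta\in(0,2)$. We show that the second term of (5.1) is $O(N^{1/4})$ uniformly for $|x|\le(2-\delta)\sqrt N$, using Sonin's classical energy argument.

For $k\in\{n-1,n\}$, the Hermite equation is $\psi_k''=-\omega\psi_k$, where $\omega(y)=k+\frac12-\frac{y^2}4$. Hence $(\psi_k'^2+\omega\psi_k^2)'=-\frac y2\psi_k^2$. By Cauchy–Schwarz and $\int t^2\psi_k^2=2k+1$,
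$$\psi_k'(y)^2+\omega(y)\psi_k(y)^2=\frac12\int_{|y|}^\infty t\,\psi_k(t)^2dt\le\frac14\sqrt{2k+1}.$$
In our range, $\omega\ge\delta N/2$ for large $N$, and $e^{sy^2/4}=O(1)$. Thus $\psi_k'(y)=O(N^{1/4})$ and $\phi_k(x)=O(N^{-1/4})$.

The weight $e^{st^2/4}/\omega(t)$ is positive, increasing in $|t|$ and $O(1/N)$ in this range. One integration by parts therefore gives
$$\Phi_k(x)-\Phi_k(0)=-\tau^{(k+1)/2}\int_0^y\frac{e^{st^2/4}}{\omega(t)}\,\psi_k''(t)\,dt=O(N^{-3/4}).$$
It now suffices to check that $\Phi_{N-2}(0)=O(1)$ and $\gamma_N=O(\sqrt N)$. For even $N$, both vanish.

For odd $N$, define $\ell_j=\sqrt{(j-1)!!/j!!}$ for even $j$. These numbers decrease, and $\ell_j\sqrt{j+1}\ge1$. Integrating (2.2) gives $\int\phi_j=\ell_j\int\phi_0\ge\ell_j$, so $\gamma_N\le\sqrt N$. Next, multiply (2.3) by $\ell_k$ and sum over even $k\le j$. Since $\phi_k(0)=(2\pi)^{-1/4}(-\tau)^{k/2}\ell_k$, the sum telescopes to
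$$\ell_j\sqrt{j+1}\;\Phi_{j+1}(0)=-\frac b{(2\pi)^{1/4}}\sum_{k\le j,\ k\text{ even}}(-\tau)^{k/2}\ell_k^2 .$$
The terms alternate in sign and decrease in size, so $|\Phi_{j+1}(0)|\le2$.

### Conclusion

We have shown that $R_N(\sqrt Nx)/\sqrt N$ converges to the limit in (5.3), uniformly on compact subsets of $(-2,2)$. By Fubini's theorem and (3.5), the integral of this limit over $[-2,2]$ is
$$\frac4\pi\int_0^1\sqrt{1-p^2}\,e^{-\alpha^2p^2}dp=c(\alpha).$$
Dividing by $E_{N,\tau}/N\to c(\alpha)$ proves (C). ∎

## 6. Proof of the exact identities

This section replaces the theory that [1] imports from [2].

For any size $n$, let $p_n(x)=\det(x-X_n)$, with $p_0=1$. Almost surely the eigenvalues are simple. Give each real eigenvalue $\lambda$ of $X_N$ the sign $\sigma(\lambda)=\operatorname{sgn}p_N'(\lambda)$. These signs alternate along the real line, and the largest real eigenvalue has sign $+$.

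For $1\le r\le N$ and $\tau\in[-1,1]$, put
$$\Delta(x)=\prod_{i<j}(x_i-x_j),\qquad P_\tau(x_1,\dots,x_r)=\Delta(x)\;\mathbb E\prod_{i=1}^rp_{N-r}(x_i).$$

### Two lemmas

The first lemma uses the change of variables of Edelman, Kostlan and Shub [10]. The idea of cancelling its absolute values with signs comes from the spin variables of Tribe and Zaboronski [11].

**Lemma 3.** *Let $\kappa_n=[2^{n/2}\Gamma(n/2)\sqrt b\,]^{-1}$. For bounded measurable $g$,*
$$\mathbb E\sum g(\lambda_1,\dots,\lambda_r)\prod_i\sigma(\lambda_i)=(-1)^{\binom r2}\kappa_N\cdots\kappa_{N-r+1}\int_{\mathbb R^r}g\;\operatorname{sgn}(\Delta)\,P_\tau\prod_iw(x_i)\,dx,$$
*where the sum is over ordered $r$-tuples of distinct real eigenvalues of $X_N$.*

*Proof.* For $\mathbf u$ in an open unit hemisphere of $\mathbb R^n$, choose an orthogonal matrix $O$, smooth in $\mathbf u$, with first column $\mathbf u$. The map
$$(\mathbf u,\lambda,\mathbf t,Y)\mapsto X=OTO^{\mathsf T},\qquad T=\begin{pmatrix}\lambda&\mathbf t^{\mathsf T}\\0&Y\end{pmatrix},$$
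covers almost every $n\times n$ matrix once for each of its real eigenvalues. We have $O^{\mathsf T}dX\,O=dT+[O^{\mathsf T}dO,T]$. Its lower left block is $\lambda-Y$ applied to the last $n-1$ coordinates of $O^{\mathsf T}d\mathbf u$. So the Jacobian is $|\det(\lambda-Y)|$.

The density of $X_n$ is invariant under orthogonal conjugation. At $T$ it is the product of $w(\lambda)/\sqrt{2\pi b}$, the density of $X_{n-1}$ at $Y$, and the densities of the $n-1$ pairs $(X_{1j},X_{j1})$ at $(t_j,0)$. Each of the last factors integrates over $t_j$ to $(2\pi)^{-1/2}$. The hemisphere has area $\pi^{n/2}/\Gamma(n/2)$. Hence, for bounded measurable $G$,
$$\mathbb E\sum_{\lambda\text{ real}}G\Big(\lambda,\frac{p_n(\cdot)}{\cdot-\lambda}\Big)=\kappa_n\int w(x)\,\mathbb E\big[\,|p_{n-1}(x)|\,G(x,p_{n-1})\big]dx .$$

Apply this for $n=N,\dots,N-r+1$. The Jacobians multiply to $|\Delta(x)|\prod_i|p_{N-r}(x_i)|$. In these coordinates $p_N(t)=p_{N-r}(t)\prod_i(t-x_i)$, so
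$$\prod_ip_N'(x_i)=(-1)^{\binom r2}\Delta(x)^2\prod_ip_{N-r}(x_i).$$
Multiplying the Jacobian by the sign of this expression gives the lemma. ∎

Heat flow identities like the next one appear, for complex matrices, in the work of Hall and Ho [12].

**Lemma 4.** *For $\tau,\tau_0\in[-1,1]$, we have $P_\tau=e^{-\frac{\tau-\tau_0}2\nabla^2}P_{\tau_0}$, where $\nabla^2$ is the Laplacian in $x_1,\dots,x_r$.*

*Proof.* Write $X=X_{N-r}$, $p=p_{N-r}$ and $\partial_{jk}=\partial/\partial X_{jk}$. Wick's formula gives
$$\partial_\tau\mathbb E\,G(X)=\frac12\sum_{j,k}\mathbb E\,\partial_{jk}\partial_{kj}G(X)$$
for every polynomial $G$. The determinant is alternating and multilinear, so $\partial_{jk}\partial_{kj}p=-\partial_{jj}\partial_{kk}p$. Summing over $j,k$ gives $\sum\partial_{jk}\partial_{kj}p=-p''$. By the resolvent identity,
$$\sum_{j,k}\partial_{jk}p(x)\,\partial_{kj}p(y)=p(x)p(y)\operatorname{Tr}\big[(x-X)^{-1}(y-X)^{-1}\big]=\frac{p(x)p'(y)-p'(x)p(y)}{x-y}.$$
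So $\Pi=\mathbb E\prod_ip(x_i)$ satisfies
$$\partial_\tau\Pi=-\frac12\nabla^2\Pi-\sum_{i<j}\frac{\partial_{x_i}\Pi-\partial_{x_j}\Pi}{x_i-x_j}.$$
Since $\Delta$ is harmonic, this says $\partial_\tau(\Delta\Pi)=-\frac12\nabla^2(\Delta\Pi)$. This is a linear differential equation in a finite-dimensional space of polynomials, and the lemma is its solution. ∎

### Proof of Proposition 1

At $\tau=0$, distinct principal minors of $X_n$ are orthogonal in $L^2$, and a minor of size $k$ has second moment $k!$. Hence
$$\mathbb E\,p_n(x)=x^n,\qquad\mathbb E\,p_n(x)p_n(y)=n!\sum_{k\le n}\frac{(xy)^k}{k!}.$$
The heat flow of Lemma 4 sends $x^k$ to $C_k(x)$. So $P_\tau=C_{N-1}$ for $r=1$, while for $r=2$
$$P_\tau(x,y)=(N-2)!\sum_{k=0}^{N-2}\frac{C_{k+1}(x)C_k(y)-C_k(x)C_{k+1}(y)}{k!}.$$
(This average was computed by another method in [13].)

The signs sum to $\epsilon$. Thus, for each real eigenvalue $\lambda$,
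$$1=\epsilon\,\sigma(\lambda)-\sum_{\mu\ne\lambda}\sigma(\lambda)\sigma(\mu).$$
Multiply by $g(\lambda)$, sum over $\lambda$, and apply Lemma 3 with $r=1$ and $r=2$. The duplication formula gives $\kappa_N\kappa_{N-1}(N-2)!=1/(2b\sqrt{2\pi})$, so
$$R_N=\epsilon\,\kappa_Nw\,C_{N-1}+\frac1b\sum_{k=0}^{N-2}\sqrt{k+1}\,\big(\phi_{k+1}\Phi_k-\phi_k\Phi_{k+1}\big).$$
The first term vanishes for even $N$. For odd $N$ it is a multiple of $\phi_{N-1}$ with integral $\mathbb E\sum\sigma(\lambda)=1$, so it equals $\gamma_N\phi_{N-1}$. In the sum, the coefficient of $\phi_k$ for $k\le N-2$ is $\sqrt k\,\Phi_{k-1}-\sqrt{k+1}\,\Phi_{k+1}$, which is $b\phi_k$ by (2.3). This gives (2.4). ∎

### Proof of Proposition 2

Write $\mathcal N=\epsilon+2K$. Since $0\le K\le d$, it suffices to show that $K$ and $\sum\xi_j$ have the same binomial moments, that is,
$$\mathbb E\binom Km=\binom dm\,\mathbb E\big[f(y_1)\cdots f(y_m)\big],\qquad1\le m\le d.\tag{6.1}$$
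Write $\doteq$ for equality up to a nonzero factor depending only on $N$ and $m$.

*Step 1: an integral for the left side.* Because the signs alternate, $\prod_\lambda(1+t\sigma(\lambda))=(1+t)^\epsilon(1-t^2)^K$. Compare coefficients of $t^{2m}$ and apply Lemma 3 with $r=2m$ and $g=1$:
$$\mathbb E\binom Km\doteq b^{-m}\int\operatorname{sgn}(\Delta)\,P_\tau\prod_iw(x_i)\,dx\doteq b^{-m}\int\prod_{j=1}^m\operatorname{sgn}(x_{2j-1}-x_{2j})\;P_\tau\prod_iw(x_i)\,dx.\tag{6.2}$$
The second step is de Bruijn's pairing argument [14]. Since $P_\tau$ is antisymmetric, the product of signs may be replaced by its antisymmetrisation. That function is antisymmetric and depends only on the ordering of the $x_i$, so it is a constant multiple of $\operatorname{sgn}\Delta$. The constant is nonzero because the last integral in (6.2), evaluated in Step 3, is nonzero.

*Step 2: a two-variable identity.* For every antisymmetric polynomial $U(x_1,x_2)$,
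$$\iint\operatorname{sgn}(x_1-x_2)\,\big(e^{-\frac b2\nabla^2}U\big)\,w(x_1)w(x_2)\,dx=2b\int_{\mathbb R}\frac{U(iy,-iy)}{iy}\,e^{-y^2/b}dy.\tag{6.3}$$
To check this, rotate to the coordinates $\zeta=(x_1-x_2)/\sqrt2$ and $\eta=(x_1+x_2)/\sqrt2$. By linearity, take $U=\zeta^{2k+1}\eta^l$. The Hermite polynomials $H_j=e^{-\frac b2\partial_x^2}x^j$ satisfy $H_{j+1}w=-b(H_jw)'$. So both sides vanish for $l>0$. For $l=0$, both sides equal
$$2b\sqrt{2\pi b}\,H_{2k}(0)=2b\sqrt{2\pi b}\,(-b)^k(2k-1)!!.$$

*Step 3: flow from $\tau=-1$.* By Lemma 4, $P_\tau=e^{-\frac b2\nabla^2}P_{-1}$. At $\tau=-1$, the matrix $X_{N-2m}$ is an antisymmetric Gaussian matrix, which we call $A'$. Apply (6.3) to each of the $m$ pairs of variables in (6.2). The powers of $b$ cancel, and
$$\Delta(iy_1,-iy_1,\dots,iy_m,-iy_m)=\prod_j(2iy_j)\prod_{j<k}(y_j^2-y_k^2)^2 .$$
Hence
$$\mathbb E\binom Km\doteq\int_{\mathbb R_+^m}\prod_{j<k\le m}(y_j^2-y_k^2)^2\;\mathbb E\prod_{j=1}^m|\det(iy_j-A')|^2\;\prod_{j=1}^me^{-y_j^2/b}\,dy .$$

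Call the positive eigenvalues of $iA'$, in random order, $y_{m+1},\dots,y_d$. Then
$$|\det(iy-A')|^2=y^{2\epsilon}\prod_{k>m}(y^2-y_k^2)^2,\qquad e^{-y^2/b}=f(y)\,e^{-y^2/2}.$$
Insert the density (2.5) for $A'$. The integrand becomes $f(y_1)\cdots f(y_m)$ times the expression (2.5) in all $d$ variables. This proves (6.1) up to a factor independent of $\tau$.

*Step 4: the constant.* Let $\tau\uparrow1$. Then $f\to1$ and $X_N\to S$. Almost surely $S$ has $N$ simple real eigenvalues, and these remain real under small real perturbations. So $K\to d$ almost surely. Both sides of (6.1) tend to $\binom dm$, and the factor is $1$. ∎

This completes the proof of the theorem.

**Remark.** A reader who accepts the known finite-$N$ formulas and wants only even $N$ can omit §6. Proposition 1 is then in [2]. For Proposition 2, the determinant formula of [2], in the form given in [4, Proposition 2.1], states that
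$$\mathbb E\,z^{\mathcal N/2}=\det\Big[\delta_{jk}+(z-1)\int\phi_{2j}\phi_{2k}\Big]_{j,k=0}^{d-1}.$$
Now $\int\phi_j\phi_k=i^{j-k}\int f\psi_j\psi_k$. Indeed, multiplying either side by $\zeta^j\eta^k/\sqrt{j!\,k!}$ and summing gives a Gaussian integral equal to
$$\sqrt{b/2}\,\exp\Big[\zeta\eta+\frac{1-\tau}4(\zeta-\eta)^2\Big].$$
By Andréief's identity and (2.5), the determinant is therefore $\mathbb E\prod_j(1+(z-1)f(y_j))$, which is Proposition 2.
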